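\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf A short proof of the Katkova--Vishnyakova condition for total positivity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Katkova and Vishnyakova, in the following form.

{\bf Theorem.} {\it Let $k\geq 3$. If the entries of a $k\times k$ matrix are positive and
$a_{i,j}a_{i+1,j+1}\geq 4\cos^2\frac{\pi}{k+1}\, a_{i,j+1}a_{i+1,j}$ for $1\leq i,j\leq k-1$, then all its minors are positive.}

The proof consists of a rescaling of the columns and one cofactor expansion. We also bound the determinant below by that of the tridiagonal part, and shorten the proof that the constant is best possible.
\end{abstract}

{\it 2020 Mathematics Subject Classification 15B48, 15A15, 15A45.}

\section{Introduction and statement of results.}

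The subject of this note is the test for total positivity found by Katkova and Vishnyakova in \cite{kv}, whose notation we keep. A matrix is strictly totally positive, or belongs to $STP$, when each of its minors is positive. It belongs to $STP_m$ when this holds for the minors of orders $1,\ldots,m$. For a matrix $M=(a_{i,j})$ with positive entries put
$$
\rho_{i,j}=\frac{a_{i,j}\,a_{i+1,j+1}}{a_{i,j+1}\,a_{i+1,j}} .
$$
Given $c\geq 1$, we write $M\in TP_2(c)$ if all $\rho_{i,j}\geq c$, and $M\in STP_2(c)$ if all $\rho_{i,j}>c$. The numbers
$$
c_k=4\cos^2\frac{\pi}{k+1},\qquad k\geq 2,
$$
increase strictly from $c_2=1$ towards $4$.

Craven and Csordas \cite{cc} showed that $TP_2(\tilde c)\subset STP$ for a constant $\tilde c\approx 4.0796$. The best constant for each order is given by the main theorem of \cite{kv}, which was independently conjectured by Dimitrov and Pe\~na \cite{dp}.

\medskip
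{\bf Theorem A.} {\it For a $k\times k$ matrix $M$, $k\geq 2$,\\
(i) $M\in TP_2(c_k)$ implies $\det M\geq 0$;\\
(ii) $M\in STP_2(c_k)$ implies $\det M>0$.}
\medskip

The proof in \cite{kv} carries three determinantal inequalities through a simultaneous induction. Its central step compares neighbouring terms in the expansion along the first row, by a chain of estimates for nested minors; see also \cite[Chapter 2]{pin} for an account of the criterion. Gaubert and Niv \cite{gn} obtained a criterion of the same kind from a spectral radius estimate, but with $(k-1)^2$ in place of $c_k$. We know of no essentially different earlier proof that reaches $c_k$.

For $k=2$, Theorem A only repeats its hypothesis. For $k\geq 3$, both of its parts are contained in the next statement, which is the form in which the result is quoted in \cite{fgj}.

\medskip
{\bf Theorem 1.} {\it Let $k\geq 3$. Every $k\times k$ matrix in $TP_2(c_k)$ is strictly totally positive.}
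\medskip

The class $TP_2(c)$ is closed under taking submatrices. Hence, for matrices of any size, $TP_2(c_k)\subset STP_k$ when $k\geq 3$, and $TP_2(4)\subset STP$.

Our proof never compares one minor with another of the same order; the induction uses only their signs. We rescale the columns so that each diagonal entry is at least the sum of its two neighbours in the row. The rows then decrease away from the diagonal, so their alternating sums are non-negative. The determinant is a combination of these sums whose coefficients are smaller minors.

The ingredients are individually familiar. Testing a matrix on one alternating vector, using the signs of the cofactors, is the method of Choudhury, Kannan and Khare \cite{ckk}, although their test vector is built from the adjugate. Controlling an alternating sum by its largest term and the two adjacent ones is the device behind Hutchinson's theorem \cite{hut}. The ratios used for rescaling are the parameters of a chain sequence in the sense of Wall \cite{wall}. What we believe to be new is their combination: an explicit scaling, read off from the three central diagonals, takes care of the whole matrix.

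The argument also gives a quantitative result. Let $J(M)$ be the tridiagonal matrix obtained from $M$ by putting zeros in all places with $|i-j|\geq 2$. As in \cite{kv}, let
$$
F_0(c)=F_1(c)=1,\qquad F_m(c)=F_{m-1}(c)-\frac1c\,F_{m-2}(c)\quad (m\geq 2).
$$

{\bf Theorem 2.} {\it Let $k\geq 3$ and $c\geq c_k$. Every $k\times k$ matrix $M\in TP_2(c)$ satisfies
$$
\det M>\det J(M)\geq F_k(c)\,a_{1,1}a_{2,2}\cdots a_{k,k}\geq 0 .
$$}

Without the term $\det J(M)$, and with a weak inequality, this is \cite[Theorem 6]{kv}. To make the treatment complete we also reprove the sharpness of the constant \cite[Theorem 4]{kv}.

\medskip
{\bf Theorem 3.} {\it Let $k\geq 3$ and $1\leq c<c_k$. The class $STP_2(c)$ contains a $k\times k$ Hankel matrix and a $k\times k$ Toeplitz matrix with negative determinants.}
\medskip

Section 2 contains the entire proof of Theorem 1 and relies on no cited result.

\section{Proof of Theorem 1.}

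Multiplying rows or columns by positive numbers changes neither the ratios $\rho_{i,j}$ nor the sign of any minor. For $i<i'$ and $j<j'$, cancellation gives
\begin{equation}\label{prod}
\frac{a_{i,j}\,a_{i',j'}}{a_{i,j'}\,a_{i',j}}=\prod_{\mu=i}^{i'-1}\ \prod_{\nu=j}^{j'-1}\rho_{\mu,\nu}.
\end{equation}
So, as was observed in \cite{cc,kv}, submatrices of a matrix in $TP_2(c)$ are again in $TP_2(c)$. For a $k\times k$ matrix we set $a_{1,0}=a_{k,k+1}=0$, and we let $\Delta_i$ be the minor obtained by deleting row $i$ and the last column.

\medskip
{\bf Lemma 1.} {\it Let $k\geq 3$, and let $M\in STP_{k-1}$ be a $k\times k$ matrix with
\begin{equation}\label{dom}
a_{i,i-1}+a_{i,i+1}\leq a_{i,i},\qquad i=1,\ldots,k .
\end{equation}
Then $\det M>(a_{k,k}-a_{k,k-1})\Delta_k\geq 0$.}
\medskip

{\it Proof of Lemma 1.} The entries and the minors of order $2$ are positive. Together with (\ref{dom}) this gives
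$$
\frac{a_{i,j+1}}{a_{i,j}}<\frac{a_{j,j+1}}{a_{j,j}}\leq 1\quad (i<j<k),\qquad
\frac{a_{i,j-1}}{a_{i,j}}<\frac{a_{j,j-1}}{a_{j,j}}\leq 1\quad (1<j<i).
$$
Thus the sequences $a_{i,i+1},a_{i,i+2},\ldots$ and $a_{i,i-1},a_{i,i-2},\ldots$ are strictly decreasing. An alternating sum of strictly decreasing positive numbers is at most its first term, and is smaller if it has more than one term. Therefore
\begin{align*}
\sigma_i:=\sum_{j=1}^k(-1)^{i+j}a_{i,j}
&=a_{i,i}-(a_{i,i-1}-a_{i,i-2}+\cdots)-(a_{i,i+1}-a_{i,i+2}+\cdots)\\
&\geq a_{i,i}-a_{i,i-1}-a_{i,i+1}\geq 0,
\end{align*}
and $\sigma_k>a_{k,k}-a_{k,k-1}$ because $k\geq 3$.

For each $j<k$, add $(-1)^{k+j}$ times column $j$ to the last column. The $i$-th entry of the last column becomes $(-1)^{k+i}\sigma_i$. Expanding along this column and using $\Delta_i>0$, we get
$$
\det M=\sum_{i=1}^k\sigma_i\Delta_i>(a_{k,k}-a_{k,k-1})\Delta_k\geq 0. \qquad\Box
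$$

{\it Proof of Theorem 1.} We use induction on $k$. Let $M\in TP_2(c_k)$ be a $k\times k$ matrix, $k\geq 3$. Its minors of order $2$ are positive, since $c_k>1$. Its minors of order $n$ with $3\leq n<k$ are positive by the induction hypothesis, since $c_k>c_n$. So $M\in STP_{k-1}$, and by Lemma 1 it is enough to achieve (\ref{dom}) by rescaling the columns.

Put $\lambda=2\cos\frac{\pi}{k+1}$ and $s_i=\sin\frac{i\pi}{k+1}$. Then $\lambda^2=c_k$, $s_0=s_{k+1}=0$, and
$$
s_i>0,\qquad s_{i-1}+s_{i+1}=\lambda s_i\qquad (1\leq i\leq k).
$$
Multiply columns $2,\ldots,k$, in this order, by positive numbers so that
\begin{equation}\label{up}
\frac{a_{i,i+1}}{a_{i,i}}=\frac{s_{i+1}}{\lambda s_i},\qquad i=1,\ldots,k-1 .
\end{equation}
The inequality $\rho_{i-1,i-1}\geq\lambda^2$ now gives
\begin{equation}\label{down}
\frac{a_{i,i-1}}{a_{i,i}}\leq\frac1{\lambda^2}\cdot\frac{a_{i-1,i-1}}{a_{i-1,i}}=\frac{s_{i-1}}{\lambda s_i},\qquad i=2,\ldots,k .
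\end{equation}
Relation (\ref{up}) also holds for $i=k$, and the resulting bound (\ref{down}) for $i=1$, both sides being zero. The right-hand sides of (\ref{up}) and (\ref{down}) add up to $1$, which yields (\ref{dom}). $\Box$

\section{Proof of Theorem 2.}

Keep the notation $\lambda$, $s_i$, and put $v_i=s_{i+1}/(\lambda s_i)$. Then $v_1=1$, $v_i>0$ for $i<k$, and $v_k=0$. Starting from $t_1=u_1=1$, define $t_i$ and $u_i$ for $i\leq k$ by the first two of the recursions
$$
t_{i+1}=1-\frac1{\rho_{i,i}\,t_i},\qquad u_{i+1}=1-\frac1{c\,u_i},\qquad v_{i+1}=1-\frac1{c_k\,v_i};
$$
the third follows from $s_i+s_{i+2}=\lambda s_{i+1}$. Since $\rho_{i,i}\geq c\geq c_k$, induction on $i$ shows that these numbers are well defined and that $t_i\geq u_i\geq v_i$. The three-term recursions for tridiagonal determinants and for $F_m(c)$ give
$$
\det J(M)=\prod_{i=1}^k t_i\,a_{i,i},\qquad F_k(c)=\prod_{i=1}^k u_i .
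$$
This proves the last two inequalities of the theorem.

For the first one, rescale the columns so that $a_{i,i+1}=t_ia_{i,i}$ for $i<k$. This leaves the $t_i$ unchanged and multiplies $\det M$ and $\det J(M)$ by the same positive number. The recursion for $t_i$ gives $a_{i,i-1}=(1-t_i)a_{i,i}$ for all $i$. Hence every leading principal submatrix $M_n$ of order $n$ satisfies (\ref{dom}), and it is strictly totally positive by Theorem 1. Lemma 1 yields
$$
\det M_n>t_n\,a_{n,n}\det M_{n-1},\qquad n=3,\ldots,k .
$$
Since $\det M_2=t_1t_2\,a_{1,1}a_{2,2}$ and all $t_n\geq 0$, we conclude that $\det M>\det J(M)$. $\Box$

\section{Proof of Theorem 3.}

We use the Hankel matrices of \cite{kv}. A rescaling turns them into Toeplitz matrices and makes it unnecessary to expand their determinants.

Choose $\phi\in(\frac{\pi}{k+1},\frac{2\pi}{k+1})$ with $p:=4\cos^2\phi>c$, and let $q>p$. Define positive numbers $h_n$ by $h_2=h_3=1$ and
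$$
\frac{h_nh_{n+2}}{h_{n+1}^2}=\begin{cases}p,& n \text{ even},\\ q,& n\text{ odd}.\end{cases}
$$
For the Hankel matrix $H=(h_{i+j})_{i,j=1}^k$ the ratio $\rho_{i,j}$ equals $p$ or $q$ according as $i+j$ is even or odd. So $H\in STP_2(c)$. The rescaled matrix
$$
T=\left(\frac{h_{i+j}}{\sqrt{h_{2i}h_{2j}}}\right)_{i,j=1}^k
$$
also lies in $STP_2(c)$, and $\det T$ has the sign of $\det H$. With $d=|i-j|$, formula (\ref{prod}) gives
$$
\frac{h_{2i}h_{2j}}{h_{i+j}^2}=p^{\lceil d^2/2\rceil}\,q^{\lfloor d^2/2\rfloor}.
$$
Thus $T$ is a Toeplitz matrix. As $q\to\infty$, it tends to the tridiagonal matrix with $1$ on the main diagonal and $p^{-1/2}$ on the two adjacent ones. By the three-term recursion, the determinant of the limit is
$$
F_k(p)=\frac{\sin (k+1)\phi}{p^{k/2}\sin\phi}<0 .
$$
Hence $\det T<0$ and $\det H<0$ for large $q$. $\Box$

\medskip
{\bf Remark.} The version for band matrices, \cite[Theorem 5]{kv}, follows from Theorem A by continuity. Suppose that $a_{i,j}>0$ when $j-i$ lies in a non-empty interval $I$ of integers, that $a_{i,j}=0$ otherwise, and that $a_{i,j}a_{i+1,j+1}\geq c_k\,a_{i,j+1}a_{i+1,j}$ for all $i,j<k$. Replace each zero entry by $\varepsilon^{d^2}$, where $d$ is the distance from $j-i$ to $I$. Every ratio $\rho_{i,j}$ that involves a new entry is a positive constant times $\varepsilon^{-1}$ or $\varepsilon^{-2}$. So the new matrix lies in $TP_2(c_k)$ for small $\varepsilon>0$, and letting $\varepsilon\to 0$ gives $\det M\geq 0$.

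\end{document}
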